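\documentclass[12pt,a4paper]{amsart}

\usepackage[left=3.3cm,right=3.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cl}{cl}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IQbar}{\overline{\mathbb{Q}}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\ol}{\overline}
\newcommand{\St}{\widetilde{S}}

\begin{document}

\title[Relative Bogomolov for Kuga--Satake and Weil families]{The Relative Bogomolov Conjecture for Kuga--Satake and Weil Families}
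\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove cases of the relative Bogomolov conjecture for families of simple abelian varieties of Picard number one. Such a family has a single polarization, and hence a single equilibrium measure. We obtain a second measure from an algebraic cycle of higher codimension. This settles the conjecture for subvarieties of all but four dimensions in the simple Kuga--Satake families of generic K3 surfaces, and for half-dimensional subvarieties in simple families of Weil type with algebraic Weil classes. For sections, we obtain a height bound that is uniform over the Mordell--Weil group.
\end{abstract}

\maketitle

Extending work of DeMarco and Mavraki \cite{DM20}, K\"uhne \cite{Kuehne} proved the relative Bogomolov conjecture for fibered products of families of elliptic curves. He compares the equilibrium measures belonging to different polarizations of the product, and he notes that this approach does not reach generically simple families. In this article, we treat two classes of simple families whose generic members have only one polarization up to scaling.

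The conjecture goes back to Zhang \cite[Section 4]{ZhangICM} and was formulated in general by Dimitrov, Gao, and Habegger \cite[Conjecture 1.2]{DGH}. Let $S$ be an irreducible variety of positive dimension over $\IQbar \subset \IC$, and let $\pi: A \rightarrow S$ be an abelian scheme of relative dimension $g$. Let $\hhat$ be the fiberwise N\'eron--Tate height of a symmetric, relatively ample line bundle $L$. In the introduction, we always suppose that $A \rightarrow S$ has \emph{maximal variation}, which means that its moduli map is generically finite. The conjecture reduces to this case and to Zhang's theorem \cite{Zhang98} by passing to the image in the universal abelian variety.

\medskip

\textbf{Relative Bogomolov Conjecture (RBC).} \textit{Let $X \subset A$ be an irreducible subvariety with $\dim(X)<g$ such that $\bigcup_{n \in \IZ} [n](X)$ is Zariski-dense in $A$. Then there is some $\varepsilon>0$ such that the points $x \in X(\IQbar)$ with $\hhat(x)<\varepsilon$ are not Zariski-dense in $X$.}

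\medskip

The analogue for torsion points is a theorem of Gao and Habegger \cite{GH}. Its proof rests on the rationality of the Betti coordinates of torsion points, and says nothing about points of small positive height. We know of no published case of (RBC) for a section of a non-isotrivial simple family.

We say that $A \rightarrow S$ is \emph{of K3 type} if its very general fiber is a simple factor of the Kuga--Satake variety of a K3 surface whose transcendental Hodge structure has rank $21$ and only scalar endomorphisms. Such a fiber has dimension $g=512$ and endomorphism ring $\IZ$. Up to a finite cover, each Hodge-generic subvariety of a moduli space of polarized K3 surfaces carries a family of K3 type.

\begin{theorem}
\label{theorem:k3}
If $A \rightarrow S$ is of K3 type, then (RBC) holds for all subvarieties $X$ with $2 \leq \dim(X) \leq 508$.
\end{theorem}

Since $\dim(S) \leq 19$, this includes every multisection as soon as $S$ is not a curve. The proof uses the algebraicity of the Kuga--Satake correspondence, which was established in the recent preprint \cite{KS}. That preprint is not needed for the next theorem.

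\begin{theorem}
\label{theorem:weil}
Suppose that the very general fiber of $A \rightarrow S$ is simple and carries a non-zero algebraic class of degree $2d$ that is a product of complex cohomology classes of degree $1$. Then (RBC) holds for all subvarieties of dimension $d$. In particular, (RBC) holds in dimension $g/2$ if the very general fiber is simple and of Weil type with algebraic Weil classes.
\end{theorem}

An abelian variety is of Weil type if an imaginary quadratic field acts on it with two eigenspaces of dimension $g/2$ on the Lie algebra. Its space of complex Weil classes is spanned by the determinants of the two eigenspaces in $H^1$, so the last assertion is a special case of the first. Weil classes are algebraic on all fourfolds of Weil type and on sixfolds of discriminant $-1$ by Markman \cite{Markman}. They are algebraic on Prym varieties of \'etale cyclic triple covers, which occur in every even dimension, by Schoen \cite{Schoen}. For instance, (RBC) holds for all surfaces in families of simple abelian fourfolds of Weil type.

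Zhang's question concerns a whole group of sections at once. Our method gives such a statement as well. Let $h \geq 0$ be a Weil height on $S$ and let $\Vert \cdot \Vert$ be a norm on $A(S) \otimes \IR$. In the cases below, this space is finite-dimensional by the Lang--N\'eron theorem.

\begin{theorem}
\label{theorem:uniform}
Suppose that $A \rightarrow S$ is of K3 type and $\dim(S) \geq 2$. Alternatively, suppose that $\dim(S)=g/2$ and that the very general fiber has Picard number one and is of Weil type with algebraic Weil classes. Then there are $\varepsilon>0$ and a dense open subset $S^\circ \subseteq S$ such that
\begin{equation*}
\hhat(P(s)) \geq \varepsilon \, \Vert P \Vert^2 \, (1+h(s)) \quad \text{for all } P \in A(S) \text{ and } s \in S^\circ(\IQbar).
\end{equation*}
\end{theorem}

Barroero, Capuano, Ge, and Tropeano \cite{BCGT} recently proved, for a much larger class of families, that specialization is injective on a dense open subset. For the families above, Theorem \ref{theorem:uniform} is the Bogomolov-type strengthening of their result. Its main content lies at the points $s$ of bounded height.

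The three theorems rest on one observation (Proposition \ref{proposition:proportional}). Suppose that $X$ has dense small points, and intersect $[n](X)$ with a fixed cycle $Z$ of complementary dimension. The preimages in $X$ of the intersection points have small height on average, so that they must follow the Betti measure. For geometric reasons, they also follow the invariant form representing the class of $Z$. The two measures are therefore proportional. For products of divisors on fibered products of elliptic curves, this recovers the identities of \cite[Section 5]{Kuehne}. To refute the proportionality, we follow \cite{Kuehne} in using Andr\'e's normality theorem \cite{Andre}, Gao's mixed Ax--Schanuel theorem \cite{GaoAS}, and the separation of holomorphic and anti-holomorphic variables due to Andr\'e, Corvaja, and Zannier \cite[Subsection 5.2]{ACZ}. The passage to real linear combinations of sections is modelled on \cite{Habegger, DM24}.

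We do not prove (RBC) in general. Our method needs an algebraic class of degree $2\dim(X)$ that is not a multiple of a power of the polarization. It thus gives nothing for families with full symplectic monodromy, and nothing for curves in families of Picard number one.

\textbf{Notation and conventions.} \textit{Cycles.} A point of $S(\IC)$ is \emph{very general} if it lies on no proper subvariety defined over $\IQbar$. An \emph{algebraic class} is a $\IC$-linear combination of cohomology classes of subvarieties.

\textit{Moduli.} We write $\mathfrak{A}_g \rightarrow \mathbb{A}_g$ for the universal principally polarized abelian variety with a fixed level structure of level at least $3$, and $\mathfrak{A}_g^{[k]}$ for its $k$-th fibered power.

\textit{Adelic line bundles.} We use the theory of Yuan and Zhang \cite{YZ} for quasi-projective varieties over a number field, in additive notation and with rational coefficients. On a variety $Y$ of dimension $m$, any $m+1$ integrable adelic line bundles have an intersection number. It is multilinear, satisfies the projection formula, and is non-negative on nef bundles \cite[Chapter 4]{YZ}. We need three further facts.
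\begin{enumerate}
\item[(F1)] Let $\ol{N}_1,\dots,\ol{N}_m$ be nef and let $\sigma \neq 0$ be an effective section of an integrable $\ol{D}$. Then $\ol{N}_1 \cdots \ol{N}_m \cdot \ol{D} \geq 0$. If $\sigma$ vanishes on a prime divisor $Y' \subset Y$, this number is at least $(\ol{N}_1 \cdots \ol{N}_m)|_{Y'}$. Both inequalities are limits of the same inequalities on models.
\item[(F2)] If $\ol{N}, \ol{N}{}'$ are nef and $\ol{N}{}^{m+1} > (m+1) \ol{N}{}^m \cdot \ol{N}{}'$, then a positive multiple of $\ol{N}-\ol{N}{}'$ has a non-zero effective section \cite[Theorem 5.2.2]{YZ}. Hence $h_{\ol{N}} \geq h_{\ol{N}{}'}$ on a dense open subset.
\item[(F3)] A rigidified $L$ has a unique adelic extension $\ol{L}$ with $[2]^\ast \ol{L} = 4 \ol{L}$. It is nef, its height function is $\hhat$, and its curvature is the Betti form \cite[Sections 6.1 and 6.2]{YZ}. By uniqueness, $\ol{L}$ satisfies the parallelogram law on $A \times_S A$.
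\end{enumerate}

\section{Setting-up and reductions}
\label{section:setup}

The theorems are not affected if we shrink $S$, pass to a generically finite cover, apply an isogeny, or change $L$. For Theorems \ref{theorem:k3} and \ref{theorem:weil}, we first make the base change along $X \rightarrow S$. The points of $X$ then become the values of the tautological section, which is not torsion. We may therefore work in the following situation.
\begin{enumerate}
\item[(i)] The base $S$ is smooth, affine, and geometrically irreducible of dimension $d$, with $0<d<g$, over a totally imaginary number field $K \subset \IC$. The family $A$ is the pullback of $\mathfrak{A}_g$ along a non-constant map $S \rightarrow \mathbb{A}_g$. Its very general fiber is simple, and all endomorphisms of this fiber extend over $S$.
\item[(ii)] We are given sections $P_1,\dots,P_k \in A(S)$ that are linearly independent over $\End(A/S)$. Either $S \rightarrow \mathbb{A}_g$ is generically finite, or $k=1$ and the map $S \rightarrow \mathfrak{A}_g$ induced by $P_1$ is generically finite.
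\item[(iii)] The algebraic classes of degree $2d$ on a very general fiber are spanned by the classes of the fibers of irreducible subvarieties $Z \subset A$ of codimension $d$ that dominate $S$.
\end{enumerate}

Let $\Gamma$ be the $\End(A/S)$-module generated by the $P_i$. We call $P=\sum_i a_iP_i \in \Gamma \otimes \IR$ \emph{admissible} if some coefficient $a_i$ is invertible in $\End(A/S) \otimes \IR$. By (F3), the nef adelic line bundle $Q^\ast \ol{L}$ depends quadratically on $Q \in \Gamma$. Thus
\begin{equation*}
\vol(Q) = (Q^\ast \ol{L})^{d+1}
\end{equation*}
extends to a non-negative homogeneous polynomial of degree $2d+2$ on $\Gamma \otimes \IR$. The theorems are consequences of the following statement.

\begin{proposition}
\label{proposition:main}
Suppose that
\begin{enumerate}
\item[(a)] the very general fiber has a non-zero algebraic class of degree $2d$ that is a product of classes of degree $1$, or
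\item[(b)] the family is of K3 type and $2 \leq d \leq 508$.
\end{enumerate}
Then $\vol(P)>0$ for every admissible $P$.
\end{proposition}

We fix an admissible $P = \sum_i a_iP_i$ until the end of Section \ref{section:spin}.

\section{Coordinates on the universal covering}
\label{section:coordinates}

Let $\St$ be the universal covering of $S(\IC)$, and let $x_0 \in \St$ lie over a very general point. Put $V=H_1(A_{x_0},\IC)$, so that $H^j(A_{x_0},\IC) = \bigwedge^j V^\vee$, and write $\omega \in \bigwedge^2 V^\vee$ for the class of $L$. We identify $V$ with $H_1(A_x,\IC)$ for all $x \in \St$ and set
\begin{equation*}
F_x = \ker(V \rightarrow \Lie A_x), \qquad F = F_{x_0}.
\end{equation*}
The section $P_i$ lifts to a real-analytic Betti map $b_i: \St \rightarrow V_\IR$. We put
\begin{equation*}
b = \textstyle\sum_i a_i b_i, \qquad E_x = b(x) + F_x.
\end{equation*}
The affine subspace $b_i(x)+F_x$ is the preimage of a logarithm of $P_i(x)$. It varies holomorphically with $x$, and hence so does $E_x$.

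By the Riemann relations, $V = F_x \oplus \ol{F}_y$ for all $x,y \in \St$. Hence there are holomorphic maps $\tau: \St \rightarrow \Hom(F,\ol{F})$ and $z_i: \St \rightarrow \ol{F}$ with
\begin{equation*}
F_x = \{ v + \tau(x)v \ | \ v \in F\}, \qquad b_i(x)+F_x = z_i(x)+F_x.
\end{equation*}
With $z = \sum_i a_iz_i$, we have $E_x = z(x)+F_x$. We regard $\Hom(F,\ol{F})$ as a space of endomorphisms of $V$ that vanish on $\ol{F}$. For $x \in \St$ and $v \in F$, consider the linear map
\begin{equation*}
\nu(x,v) = dz_x + (d\tau_x) v: T_x\St \longrightarrow \ol{F}.
\end{equation*}

Let $G \subset \mathrm{Sp}(V,\omega)$ be the connected algebraic monodromy group of the family, viewed over $\IC$. Let $M \subset G$ be the identity component of the subgroup preserving $F$ and $\ol{F}$. We define
\begin{equation*}
U \subseteq \textstyle\bigwedge^d \ol{F}
\end{equation*}
as the smallest $M$-stable subspace containing the images of all the maps $\bigwedge^d \nu(x,v)$.

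Each $w \in \bigwedge^{2d} V^\vee$ is a constant differential form on $V_\IR$, so it has a pullback $b^\ast w$. This pullback descends to $S(\IC)$ if $w$ is invariant under monodromy. The class $w$ also defines a sesquilinear form $(u,u') \mapsto w(u \wedge \ol{u}')$ on $\bigwedge^d \ol{F}$. For $w = \omega^d$, this is a non-zero multiple of a positive definite hermitian form.

\section{Outline of the argument}

Sections \ref{section:monodromy} to \ref{section:axschanuel} are complex-geometric. We show that an identity $b^\ast w = 0$ forces $U$ to be isotropic for $w$, and that no decomposable $d$-form annihilates $U$.

Sections \ref{section:bezout} and \ref{section:proportional} are arithmetic. Assuming $\vol(P)=0$, we show that every algebraic class $w$ satisfies $b^\ast(w - c\,\omega^d)=0$ for a constant $c$. All algebraic classes are then proportional to $\omega^d$ as sesquilinear forms on $U$.

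In Sections \ref{section:decomposable} and \ref{section:spin}, we check in the two cases of Proposition \ref{proposition:main} that $U$ is too large for this to happen. Section \ref{section:last} derives the height bounds.

\section{The monodromy group}
\label{section:monodromy}

The fundamental group of $S(\IC)$ acts on $V_\IR$ by affine transformations in such a way that $b(\gamma x) = \gamma b(x)$ and $E_{\gamma x} = \gamma E_x$.

\begin{lemma}
\label{lemma:monodromy}
The Zariski closure of this group of affine transformations has identity component $V \rtimes G$. Moreover, $\tau$ takes values in $\mathfrak{n} = \Lie(G) \cap \Hom(F,\ol{F})$.
\end{lemma}

\begin{proof}
Consider the variation of mixed Hodge structures attached to the section $(P_1,\dots,P_k)$ of the $k$-th fibered power of $A$. At a very general point, the multiples of this section are Zariski-dense in the fiber by (ii). By \cite[Proposition 1]{Andre}, the unipotent radical of the generic Mumford--Tate group is $V^k$.

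The connected monodromy group is normal in the Mumford--Tate group \cite[Theorem 1]{Andre} and surjects onto $G$. It therefore contains $(\gamma-1)V^k$ for all $\gamma \in G$. The invariants $V^G$ come from a rational Hodge substructure, which is proper because the family is not isotrivial. By simplicity, $V^G=0$. As $G$ is semisimple, the spaces $(\gamma-1)V^k$ span $V^k$. The connected monodromy group is thus $V^k \rtimes G$. The first assertion follows by applying the $G$-equivariant map $(v_i) \mapsto \sum_i a_iv_i$, which is surjective since $P$ is admissible.

All the subspaces $F_x$ lie in a single $G$-orbit (see \cite[Proposition 3.7]{Moonen}). Since $\Lie(G)$ is a Hodge substructure of $\End(V)$, the set $(1+\mathfrak{n})F$ is a neighborhood of $F$ in this orbit. Hence $\tau(x) \in \mathfrak{n}$ near $x_0$, and everywhere by analytic continuation.
\end{proof}

\section{Separating the variables}
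\label{section:separation}

\begin{lemma}
\label{lemma:isotropic}
If $w \in \bigwedge^{2d}V^\vee$ satisfies $b^\ast w=0$, then $w(u \wedge \ol{u}')=0$ for all $u,u' \in U$.
\end{lemma}

\begin{proof}
Let $\St^-$ be $\St$ with the conjugate complex structure. For $\gamma_1,\gamma_2 \in V \rtimes G$ and $(x,y) \in \St \times \St^-$, we set
\begin{equation*}
B_{\gamma_1,\gamma_2}(x,y) = \gamma_1 E_x \cap \gamma_2 \ol{E}_y \in V
\end{equation*}
whenever the two affine subspaces are transverse. This map is holomorphic in $(x,y)$. Hence $B_{\gamma_1,\gamma_2}^\ast w$ is a holomorphic form of top degree where it is defined.

The map $B_{1,1}$ is defined everywhere and restricts to $b$ on the diagonal. The diagonal is totally real of maximal dimension, so that $b^\ast w=0$ implies $B_{1,1}^\ast w=0$. By equivariance, $B_{\gamma_1,\gamma_2}^\ast w=0$ whenever $\gamma_1$ and $\gamma_2$ come from the fundamental group.

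At a fixed point $(x,y)$, the value of $B_{\gamma_1,\gamma_2}^\ast w$ is a regular function of $(\gamma_1,\gamma_2)$ on the Zariski-open set where transversality holds. By Lemma \ref{lemma:monodromy}, it vanishes on this entire set.

Now let $x_j \in \St$, $v_j \in F$, and $m_j \in M$ for $j=1,2$. The affine maps
\begin{equation*}
\delta_j(e) = m_j \, (1-\tau(x_j)) \, \big(e - v_j - \tau(x_j)v_j - z(x_j)\big)
\end{equation*}
belong to $V \rtimes G$ by Lemma \ref{lemma:monodromy}. They satisfy $\delta_j E_{x_j}=F$ and
\begin{equation*}
\delta_j E_x \cap \ol{F} = m_j\big(z(x)+\tau(x)v_j - z(x_j) - \tau(x_j)v_j\big).
\end{equation*}
Take $\gamma_1=\delta_1$ and $\gamma_2 = \ol{\delta}_2$. The two partial differentials of $B_{\gamma_1,\gamma_2}$ at $(x_1,x_2)$ are then $m_1\nu(x_1,v_1)$ and the conjugate of $m_2\nu(x_2,v_2)$. The vanishing of $B_{\gamma_1,\gamma_2}^\ast w$ at this point is the assertion for a spanning set of $U$.
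\end{proof}

\section{An application of mixed Ax--Schanuel}
\label{section:axschanuel}

\begin{lemma}
\label{lemma:axschanuel}
No non-zero decomposable element of $\bigwedge^d \ol{F}{}^\vee$ vanishes on $U$.
\end{lemma}

\begin{proof}
Such an element is the determinant of a linear surjection $q: \ol{F} \rightarrow \IC^d$. Suppose that it vanishes on $U$. Taking $v=0$, we see that $q \circ z: \St \rightarrow \IC^d$ has rank less than $d$ everywhere. Choose $x \in \St$ over a very general point, such that this rank is maximal at $x$ and the generically finite map in (ii) is an immersion at $x$. Near $x$, the fiber of $q \circ z$ through $x$ is a submanifold of positive dimension.

Let $\mathrm{u}: \ol{F}{}^k \times \mathcal{D} \rightarrow \mathfrak{A}_g^{[k]}(\IC)$ be the uniformization in the coordinates $(z_1,\dots,z_k,\tau)$, where $\mathcal{D}$ is the bounded model of the Siegel space. Let $X'$ be the closure of the image of $S$ in $\mathfrak{A}_g^{[k]}$, and let $R$ be the algebraic subset given by $q(\sum_i a_iz_i) = q(z(x))$. The image of the above submanifold lies in an irreducible component $C$ of $R \cap \mathrm{u}^{-1}(X')$, and $\dim(C) \geq 1$. Gao's theorem \cite[Theorems 1.1 and 3.5]{GaoAS} states that
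\begin{equation}
\label{equation:axschanuel}
\dim \mathrm{u}(C)^{\mathrm{Zar}} + \dim C^{\mathrm{Zar}} \geq \dim C + \dim C^{\mathrm{biZar}},
\end{equation}
where $Y=\mathrm{u}(C^{\mathrm{biZar}})$ is the smallest weakly special subvariety containing $\mathrm{u}(C)$.

We claim that $Y$ is the full preimage of its image $Y_0 \subset \mathbb{A}_g$. Over a finite cover of $Y_0$, the variety $Y$ is the translate of an abelian subscheme by a torsion section and a section of the constant part \cite[Proposition 1.1]{GaoAPZ}.

If $\dim(Y_0)>0$, the constant part is trivial because $A_x$ is simple. The point $(P_1(x),\dots,P_k(x))$ lies in no proper torsion coset of $A_x^k$, and the claim follows. If $\dim(Y_0)=0$, then $k=1$ by (ii). In this case $Y$ is a coset of positive dimension in the simple abelian variety $A_x$, and the claim follows again.

Since $P$ is admissible, $(z_i) \mapsto q(\sum_i a_iz_i)$ is a linear surjection onto $\IC^d$. By the claim, $R$ therefore meets $C^{\mathrm{biZar}}$ in codimension $d$. Now \eqref{equation:axschanuel} gives $\dim \mathrm{u}(C)^{\mathrm{Zar}} \geq d+1$, which contradicts $\mathrm{u}(C) \subseteq X'$.
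\end{proof}

In particular $U \neq 0$. As the form defined by $\omega^d$ is definite, Lemma \ref{lemma:isotropic} shows that
\begin{equation}
\label{equation:nondegenerate}
b^\ast \omega^d \neq 0.
\end{equation}

\section{An arithmetic B\'ezout bound}
\label{section:bezout}

Let $Z \subset A$ be a subvariety as in (iii). Its dimension is $g$. For $Q \in \Gamma$, let $t_Q: A \rightarrow A$ be the translation by $Q$. For an integrable adelic line bundle $\ol{D}$ on $S$, we set
\begin{equation*}
\Lambda_Q(\ol{D}) = \big((t_Q^\ast \ol{L})^g \cdot \pi^\ast \ol{D}\big)\big|_Z.
\end{equation*}
This number serves as a substitute for the $\ol{D}$-height of the intersection of $Z$ with the section $-Q$. It has the advantage of being defined even if that intersection is not proper. As $Z$ dominates $S$, (F1) shows that
\begin{equation}
\label{equation:positive}
\Lambda_Q(\ol{D}) \geq 0
\end{equation}
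whenever a positive multiple of $\ol{D}$ has a non-zero effective section.

\begin{lemma}
\label{lemma:bezout}
There are a constant $c_1$ and a nef adelic line bundle $\ol{N}$ on $S$ such that, for all $Q \in \Gamma$,
\begin{equation*}
\Lambda_Q(Q^\ast \ol{L}) \leq c_1 \sum_{j=0}^d (Q^\ast \ol{L})^{j+1} \cdot \ol{N}{}^{d-j}.
\end{equation*}
\end{lemma}

\begin{proof}
Choose irreducible subvarieties $A=Y_0 \supset Y_1 \supset \dots \supset Y_d=Z$, each a divisor in the preceding one. Since $S$ is affine, $L$ is ample. For some $r \geq 1$, there are hence sections $\sigma_i$ of $rL$ that vanish on $Y_{i+1}$ but not on $Y_i$.

Spread out $A$, $L$, and the $\sigma_i$ over a quasi-projective model of $S$, and let $\ol{\mathcal{E}}$ be a boundary divisor for this model in the sense of \cite[Chapter 2]{YZ}. As $\pi$ is proper, $\pi^\ast \ol{\mathcal{E}}$ is a boundary divisor for the model of $A$. By definition, $\ol{L}$ differs from a hermitian line bundle on a projective model by at most a multiple of $\pi^\ast \ol{\mathcal{E}}$. So $\widehat{\mathrm{div}}(\sigma_i) + e\, \pi^\ast \ol{\mathcal{E}}$ is effective for all large $e$.

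Choose an arithmetically ample $\ol{N}$ on a projective model of $S$ such that $r\ol{N} - e\, \ol{\mathcal{E}}$ has a non-zero effective section. Then $r(\ol{L}+\pi^\ast \ol{N})$ has an effective section vanishing on $Y_{i+1}$ but not on $Y_i$. Write $\ol{H} = t_Q^\ast \ol{L}$ and $\ol{L}_Q = Q^\ast \ol{L}$. Applying (F1) $d$ times, we get
\begin{equation}
\label{equation:dominate}
\Lambda_Q(\ol{L}_Q) \leq r^d \, \ol{H}{}^g \cdot (\ol{L}+\pi^\ast \ol{N})^d \cdot \pi^\ast \ol{L}_Q,
\end{equation}
where the intersection on the right is taken on $A$.

Consider an intersection number on $A$ consisting of $i$ factors $\ol{L}$ and $g+d+1-i$ factors pulled back from $S$. Pulling back along $[2]$ multiplies it by $4^i$, and also by $\deg[2]=4^g$. Hence it vanishes unless $i=g$. For $i=g$, it equals the fiberwise degree $\deg(L)$ times the intersection number of the remaining factors on $S$.

The map $\varphi = t_Q \circ [2]$ has degree $4^g$ and commutes with $\pi$. The parallelogram law gives $2\ol{H}+2\ol{L} = \varphi^\ast \ol{L} + \pi^\ast \ol{L}_Q$. All bundles involved are nef, so that for $0 \leq j \leq d$ we have
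\begin{align*}
\ol{H}{}^g \cdot \ol{L}{}^j \cdot \pi^\ast(\ol{N}{}^{d-j} \cdot \ol{L}_Q)
&\leq (\varphi^\ast \ol{L} + \pi^\ast \ol{L}_Q)^{g+j} \cdot \pi^\ast(\ol{N}{}^{d-j} \cdot \ol{L}_Q) \\
&= \binom{g+j}{g} \, 4^g \deg(L) \; \ol{L}{}_Q^{j+1} \cdot \ol{N}{}^{d-j}.
\end{align*}
Inserting this into \eqref{equation:dominate} proves the lemma.
\end{proof}

\section{The measure attached to an algebraic cycle}
\label{section:proportional}

We apply to $\Lambda_Q$ the variational argument of Szpiro, Ullmo, and Zhang \cite{SUZ}, in the form given to it by Yuan \cite{Yuan}.

\begin{proposition}
\label{proposition:proportional}
Suppose that $\vol(P)=0$. Then for each algebraic class $w \in \bigwedge^{2d}V^\vee$ there is a constant $c \in \IC$ with $b^\ast w = c \, b^\ast \omega^d$. Consequently,
\begin{equation}
\label{equation:proportional}
w(u \wedge \ol{u}') = c\, \omega^d(u \wedge \ol{u}') \quad \text{for all } u,u' \in U.
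\end{equation}
\end{proposition}

\begin{proof}
The second assertion follows from the first by Lemma \ref{lemma:isotropic}. By (iii), we may assume that $w = \cl(Z_s)$ is the class of the general fiber of a subvariety $Z$ as above.

Choose $Q_n \in \Gamma$ with $Q_n/n \rightarrow P$. The $j$-th summand in Lemma \ref{lemma:bezout} is a homogeneous polynomial of degree $2j+2$ in $Q$, and the last one is $\vol(Q)$. Since $\vol(P)=0$, we obtain
\begin{equation}
\label{equation:small}
\Lambda_{Q_n}(Q_n^\ast \ol{L}) = o(n^{2d+2}).
\end{equation}

Let $f$ be a real smooth function with compact support on $S(\IC)$. Let $\ol{\mathcal{O}}(f)$ be the trivial line bundle with $\Vert 1 \Vert = e^{-f}$ at the place given by $K \subset \IC$ and with the trivial metric at all other places. Up to a positive normalizing factor, which we suppress, we have
\begin{equation*}
\Lambda_{Q_n}(\ol{\mathcal{O}}(f)) = \int_{Z(\IC)} (f \circ \pi) \; t_{Q_n}^\ast c_1(\ol{L})^g.
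\end{equation*}

In local Betti coordinates $y \in V_\IR$ on $A(\IC)$, the form $c_1(\ol{L})$ is the constant form $\omega$. The translation $t_{Q_n}$ is $y \mapsto y+\beta_n$, where $\beta_n$ is the Betti map of $Q_n$. Here $\beta_n/n \rightarrow b$ locally uniformly with all derivatives. Expand $(y+\beta_n)^\ast \omega^g$ according to the degree in $d\beta_n$. This degree is at most $2d=\dim_\IR S(\IC)$, and the terms of smaller degree contribute $O(n^{2d-1})$.

In the term of degree $2d$, the factors $d\beta_n$ exhaust the directions of the base, so the factors $dy$ are integrated over the fibers $Z_s$. This integration contracts $\omega^g$ with the homology class of $Z_s$. By Poincar\'e duality on the torus $A_s(\IC)$, the result is $\deg(L) \, w$. Therefore
\begin{equation}
\label{equation:limit}
\lim_{n \rightarrow \infty} n^{-2d} \Lambda_{Q_n}(\ol{\mathcal{O}}(f)) = \deg(L) \int_{S(\IC)} f \, b^\ast w.
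\end{equation}

Assume now that $\int f \, b^\ast \omega^d>0$. Write $\ol{\mathcal{O}}(f) = \ol{N}_1-\ol{N}_2$ with $\ol{N}_1,\ol{N}_2$ nef, and set $\ol{D}_n = n^{-2}Q_n^\ast \ol{L}$. As $n \rightarrow \infty$, the number
\begin{equation*}
(\ol{D}_n+\varepsilon \ol{N}_1)^{d+1} - (d+1)\, \varepsilon \, (\ol{D}_n+\varepsilon \ol{N}_1)^d \cdot \ol{N}_2
\end{equation*}
converges to a polynomial in $\varepsilon$ of the form $(d+1)\,\varepsilon \int f\, b^\ast \omega^d + O(\varepsilon^2)$. Fix a rational $\varepsilon>0$ at which this polynomial is positive. For large $n$, (F2) and \eqref{equation:positive} give
\begin{equation*}
n^{-2}\Lambda_{Q_n}(Q_n^\ast \ol{L}) + \varepsilon \, \Lambda_{Q_n}(\ol{\mathcal{O}}(f)) \geq 0.
\end{equation*}
Dividing by $n^{2d}$ and using \eqref{equation:small} and \eqref{equation:limit}, we find $\int f\, b^\ast w \geq 0$.

The linear functional $f \mapsto \int f \, b^\ast \omega^d$ is non-zero by \eqref{equation:nondegenerate}. We have shown that $f \mapsto \int f \, b^\ast w$ is non-negative on the open half-space where the first functional is positive. It thus vanishes on the kernel of the first functional and is a multiple of it.
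\end{proof}

\section{Decomposable classes}
\label{section:decomposable}

We prove Proposition \ref{proposition:main} in case (a). Suppose that $\vol(P)=0$. The given class $w$ is the determinant of a subspace of $V^\vee$ of dimension $2d$. Being algebraic, $w$ has Hodge type $(d,d)$. The subspace is therefore the sum of its parts of types $(1,0)$ and $(0,1)$, and both have dimension $d$. Thus there are non-zero decomposable $\ell,\ell' \in \bigwedge^d \ol{F}{}^\vee$ such that \eqref{equation:proportional} reads
\begin{equation*}
\ell(u)\, \ol{\ell'(u')} = c\, \omega^d(u \wedge \ol{u}') \quad \text{for all } u,u' \in U.
\end{equation*}

By Lemma \ref{lemma:axschanuel}, the left-hand side is a form of rank exactly one on $U$. Hence $c \neq 0$. The right-hand side is then non-degenerate on $U$, so that $\dim(U)=1$. The annihilator of $U$ is thus a hyperplane in $\bigwedge^d \ol{F}{}^\vee$. Since $0<d<g$, the Grassmannian of decomposable forms has positive dimension and meets every hyperplane. This contradicts Lemma \ref{lemma:axschanuel}.

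\section{The spin representation}
\label{section:spin}

We turn to case (b). Suppose again that $\vol(P)=0$. Let $T$ be the transcendental Hodge structure of the K3 surface belonging to $A_{x_0}$. Its Hodge group is $\mathrm{SO}(T)$ by Zarhin \cite{Zarhin}. The even Clifford algebra of $T$ is a matrix algebra over $\IQ$. Hence the Hodge group of $A_{x_0}$ is $\Spin(T)$, and $V$ is its spin representation of dimension $2^{10}$ (see \cite{vG}). The group $G$ is non-trivial, connected, and normal in the Hodge group, so that $G = \Spin_{21}$.

\medskip

\textit{Weights.} Choose a compact maximal torus in the real form of $M$. Then $V$ has a basis of weight vectors indexed by the sign vectors $\epsilon=(\epsilon_0,\dots,\epsilon_9) \in \{\pm\}^{10}$, and we may arrange that $\ol{F}$ is spanned by those with $\epsilon_0=+$. Both complex conjugation and $\omega$ pair the weight $\epsilon$ with the weight $-\epsilon$. For $J \subseteq \{1,\dots,9\}$, we write $e_J \in \ol{F}$ for the weight vector whose minus signs are at the positions in $J$.

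The space $T_\IC$ has an orthonormal basis whose elements act on $V$ through Clifford multiplication by involutions $\Theta_1,\dots,\Theta_{21}$ of the following kind. One of them is diagonal with eigenvalues $\epsilon_0 \cdots \epsilon_9$. For each $i \in \{0,\dots,9\}$, two of them permute the weight lines by changing the sign $\epsilon_i$. Since $21 \equiv 5 \pmod 8$, the forms $\omega_j = \omega(\Theta_j \,\cdot\,,\cdot\,)$ are alternating. They span the only copy of $T_\IC$ in $V^\vee \otimes V^\vee$ (see \cite{Deligne}).

\medskip

\textit{An algebraic class.} By \cite{KS}, for every complex projective K3 surface, the Kuga--Satake embedding of $T$ into the tensor square of $H^1$ of the Kuga--Satake variety is induced by an algebraic cycle. In our case, the Kuga--Satake variety is isogenous to a power of $A_{x_0}$. Some component $T_\IC \rightarrow V^\vee \otimes V^\vee$ of the embedding is non-zero. It is $G$-equivariant, so it sends our basis to the $\omega_j$ up to a common scalar.

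Apply this correspondence to both factors of the transcendental part of the diagonal of the K3 surface, which is an algebraic class. Restricting to the diagonal of $A_{x_0}^4$, we see that $\sum_j \omega_j^2$ is algebraic. We use \eqref{equation:proportional} for the algebraic class
\begin{equation*}
w = d(d-1) \sum_{j=1}^{21} \omega_j^2 \wedge \omega^{d-2}.
\end{equation*}

\medskip

\textit{Values on coordinate subspaces.} Let $I$ be a collection of $d$ subsets of $\{1,\dots,9\}$, and put $e_I = \bigwedge_{J \in I} e_J$. We attach three numbers to $I$:
\begin{itemize}
\item $\chi(I)=\sum_{J \in I}(-1)^{|J|}$,
\item the number $\alpha(I)$ of unordered pairs in $I$ that differ in exactly one element,
\item the number $\alpha'(I)$ of unordered pairs of complementary sets in $I$.
\end{itemize}

The vectors $e_J$ and $\ol{e}_J$ for $J \in I$ span a symplectic subspace $V_I$. Let $B_j$ be the restriction of $\Theta_j$ to $V_I$ followed by the projection onto $V_I$ along the other weight lines. Expanding the Pfaffian of $\omega+t\omega_j$ to second order in $t$ gives
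\begin{equation*}
d(d-1)\, \omega_j^2 \wedge \omega^{d-2} = \Big( \big(\tfrac12 \tr B_j\big)^2 - \tfrac12 \tr (B_j^2) \Big) \, \omega^d \quad \text{on } V_I.
\end{equation*}
For the diagonal involution, the bracket equals $\chi(I)^2-d$. For each of the others, $\tr B_j=0$, and $\tr(B_j^2)$ counts the weights of $V_I$ that remain weights of $V_I$ after the sign change. Summing over $j$, we obtain $w(e_I \wedge \ol{e}_I) = \Phi(I) \, \omega^d(e_I \wedge \ol{e}_I)$ with
\begin{equation*}
\Phi(I) = \chi(I)^2 - d - 4\alpha(I) - 4\alpha'(I).
\end{equation*}
By \eqref{equation:proportional}, $\Phi(I)=c$ whenever $e_I \in U$. To reach a contradiction, it suffices to find $I_1$ and $I_2$ with $e_{I_1},e_{I_2} \in U$ and $\Phi(I_1) \neq \Phi(I_2)$.

\medskip

\textit{The case $4 \leq d \leq 508$.} Let $t_1,\dots,t_9>0$ be such that the sums $t(J)=\sum_{i \in J}t_i$ are pairwise distinct. Let $I$ consist of the $d$ sets with the smallest sums. It is the only collection minimizing $\sum_{J \in I}t(J)$, so the weight of $e_I$ has multiplicity one in $\bigwedge^d \ol{F}$. The coordinate form dual to $e_I$ is decomposable and does not vanish on $U$ by Lemma \ref{lemma:axschanuel}. As $U$ is stable under the torus, we conclude that $e_I \in U$.

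Complementation reverses the order of the sums $t(J)$, so $\alpha'(I) = \max\{0,d-256\}$. Furthermore, $I$ is closed under taking subsets, so $\alpha(I) = \sum_{J \in I}|J|$.

Let $I_1$ correspond to $t_i=2^{i-1}$, and let $I_2$ correspond to $t_i=2^{10}+2^{i-1}$. The collection $I_1$ consists of the binary expansions of $0,\dots,d-1$. Pairing $2m$ with $2m+1$ shows that $|\chi(I_1)| \leq 1$. Since $\chi(I) \equiv d \pmod 2$ for every $I$, it follows that $\chi(I_1)^2 \leq \chi(I_2)^2$.

The collection $I_2$ minimizes $\sum_{J \in I}|J|$, but $I_1$ does not. Indeed, if $4 \leq d \leq 256$, then $I_1$ contains $\{1,2\}$ and omits $\{9\}$. If $256<d \leq 508$, then $I_1$ contains $\{1,\dots,8\}$ and omits $\{3,\dots,9\}$. Thus $\alpha(I_1)>\alpha(I_2)$, and so $\Phi(I_1)<\Phi(I_2)$.

\medskip

\textit{The case $d \in \{2,3\}$.} Here we use the variation of the family. At a general point $x \in \St$, put
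\begin{equation*}
W_1 = \mathrm{im}(d\tau_x) \subseteq \mathfrak{n}, \qquad W_2 = dz_x(\ker d\tau_x) \subseteq \ol{F}.
\end{equation*}
By (i) and (ii), we have $r=\dim(W_1) \geq 1$ and $\dim(W_2)=d-r$. Let $\xi_1,\dots,\xi_r$ be a basis of $W_1$. Extracting the part of degree $r$ in $v$ from $\bigwedge^d\nu(x,v)$, we get
\begin{equation}
\label{equation:leading}
\det(W_2) \wedge \xi_1v \wedge \dots \wedge \xi_rv \subseteq U \quad \text{for all } v \in F.
\end{equation}

The pairs $(W_1,W_2)$ satisfying \eqref{equation:leading} form a non-empty, closed, $M$-stable subset of a product of two Grassmannians. By Borel's fixed point theorem, one such pair is stable under the standard Borel subgroup of $M$. As a representation of $\Spin_{19} \subset M$, the space $\mathfrak{n}$ is the standard representation and $\ol{F}$ is the spin representation. For the Borel-stable pair, we may therefore take $\xi_i$ to be the root vector that changes $(\epsilon_0,\epsilon_i)$ from $(-,-)$ to $(+,+)$ and kills all other weight vectors. Likewise, $W_2$ is spanned by the first $d-r$ of the vectors $e_\emptyset, e_{\{9\}}$.

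Given $J_1,\dots,J_r \subseteq \{4,\dots,9\}$, let $v$ be the sum over $i$ of the weight vectors with minus signs at $J_i \cup \{0,i\}$. Then $\xi_iv$ is a non-zero multiple of $e_{J_i}$. By \eqref{equation:leading}, we have $e_I \in U$ for each of the following collections:
\begin{equation*}
\begin{array}{c|c|c|c|c}
d & I_1 & \Phi(I_1) & I_2 & \Phi(I_2) \\ \hline
2 & \emptyset, \{4\} & -6 & \emptyset, \{4,5\} & 2 \\
3 & \emptyset, \{9\}, \{4\} & -10 & \emptyset, \{9\}, \{4,5\} & -6
\end{array}
\end{equation*}
In both rows the two values differ. This finishes the proof of Proposition \ref{proposition:main}.

\section{Completion of the proofs}
\label{section:last}

Fix a nef adelic line bundle $\ol{N}_0$ on $S$ with $h_{\ol{N}_0} \geq 1+h$.

For Theorems \ref{theorem:k3} and \ref{theorem:weil}, we apply Proposition \ref{proposition:main} to the tautological section $P=P_1$. Since $\vol(P)>0$, (F2) applies to $P^\ast \ol{L}$ and $\varepsilon \ol{N}_0$ for a small rational $\varepsilon>0$. Hence $\hhat(P(s)) \geq \varepsilon$ on a dense open subset, which is the conclusion of (RBC).

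For Theorem \ref{theorem:uniform}, we choose the $P_i$ so that $\Gamma \otimes \IQ$ contains all the original sections. The very general fiber has Picard number one, so that $\End(A/S) \otimes \IR$ is a division algebra. Every non-zero element of $\Gamma \otimes \IR$ is therefore admissible. We may assume that the norm is euclidean, with a $\IZ$-basis $R_1,\dots,R_m$ of $\Gamma$ as an orthonormal basis. Put
\begin{equation*}
\ol{N} = \ol{N}_0 + R_1^\ast \ol{L} + \dots + R_m^\ast \ol{L}.
\end{equation*}

By Proposition \ref{proposition:main} and compactness, $\vol$ has a positive minimum on the unit sphere, while $(Q^\ast \ol{L})^d \cdot \ol{N}$ is bounded there. By (F2), there is thus a single $\varepsilon>0$ with the following property. For each rational point $Q$ of the sphere, the inequality $\hhat(Q(s)) \geq 4\varepsilon \, h_{\ol{N}}(s)$ holds on a dense open subset $S_Q \subseteq S$.

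Choose finitely many such $Q$ so that every point of the sphere is within distance $\varepsilon^{1/2}$ of one of them, and let $S^\circ$ be the intersection of the corresponding $S_Q$. Let $\Vert P \Vert = 1$, pick one of these $Q$ with $\Vert P-Q \Vert^2 \leq \varepsilon$, and let $s \in S^\circ(\IQbar)$. The Cauchy--Schwarz inequality gives
\begin{equation*}
\hhat((P-Q)(s)) \leq \Vert P-Q \Vert^2 \sum_{i=1}^m \hhat(R_i(s)) \leq \varepsilon \, h_{\ol{N}}(s).
\end{equation*}
By the triangle inequality for $\hhat^{1/2}$, we obtain $\hhat(P(s)) \geq \varepsilon \, h_{\ol{N}}(s) \geq \varepsilon \, (1+h(s))$. Theorem \ref{theorem:uniform} follows by homogeneity.

\end{document}
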